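\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{reptheorem}[2]{\renewcommand{\reptitle}{Theorem~\ref{#1}}\begin{repinner}[{#2}]}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
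\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Knum}{\mathrm{K_{num}}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\NS}{\mathrm{NS}_{\R}}
\newcommand{\Amp}{\mathrm{Amp}_{\R}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Geo}{\mathrm{Stab}^{\mathrm{Geo}}}
\newcommand{\GeoN}{\mathrm{Stab}^{\mathrm{Geo}}_{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\im}{im}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Stability conditions on surfaces and free abelian quotients]{A direct approach to stability conditions on surfaces and free abelian quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

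\begin{abstract}
We give short proofs of Dell's theorems on geometric Bridgeland stability conditions. These are the correspondence between a variety and a free abelian quotient, the description of all geometric stability conditions on a surface by the Le Potier function, and the resulting connected component for quotients of surfaces with finite Albanese morphism. The correspondence comes from splitting Harder--Narasimhan filtrations along direct summands. On surfaces, one summation by parts gives an inequality for all objects of the tilted heart. It yields both the Harder--Narasimhan property and the full support property for all real parameters, with no wall-crossing, no approximation by rational parameters, and no earlier existence theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bridgeland \cite{Bri07} attached to the derived category of a smooth projective variety $X$ a complex manifold of stability conditions. The part of it closest to $X$ consists of the \emph{geometric} stability conditions, for which the skyscraper sheaves $\cO_x$ are stable of a common phase. Dell \cite{Del25} determined how these behave under free abelian quotients and classified them on every surface. She combined the two results to find a connected component of the stability manifold for bielliptic surfaces and for Beauville-type surfaces with abelian group.

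In this article we give simpler proofs of these results. Each of the two ingredients is reduced to one elementary observation.

\subsection{Group actions and geometric stability}

Let a finite abelian group $G$ act freely on $X$, with quotient $\pi\colon X\to Y$. Then $\pi_*\cO_X$ is a sum of torsion line bundles $\cL_\chi$, indexed by the character group $\Gh$, and $\Gh$ acts on $\Db(Y)$ by $-\otimes\cL_\chi$.

As in \cite[Definition 2.15]{Del25}, a stability condition is \emph{numerical} if it has the support property with respect to some lattice quotient of $\Knum(X)$. We write $\Stab_\bullet(X)$ for the space of these, and $\Stab(X)$ for those with \emph{full} support, that is, with respect to $\Knum(X)$ itself. One symbol serves for both in \cite{Del25}; see Remark~\ref{rem:lattices}.

\begin{reptheorem}{thm:correspondence}{\textit{cf.} \cite[Theorem 3.3]{Del25}}
Pullback and pushforward along $\pi$ induce analytic isomorphisms
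\[
(\pi^*)^{-1}\colon \Stab_\bullet(X)^G\rightleftarrows\Stab_\bullet(Y)^{\Gh}\;:(\pi_*)^{-1},
\]
which are mutually inverse up to multiplying central charges by $|G|$. They match the geometric stability conditions on the two sides.
\end{reptheorem}

If $X$ has finite Albanese morphism, a theorem of Fu, Li, and Zhao then shows that $\Stab^\ddagger(Y)\coloneqq\Stab(Y)^{\Gh}$ is a union of connected components all of whose points are geometric (Theorem~\ref{thm:albanese}). For surfaces there is exactly one such component.

\begin{reptheorem}{thm:component}{\textit{cf.} \cite[Theorem 3.10]{Del25}}
Suppose $X$ is a surface with finite Albanese morphism, and put $S=X/G$. Then $\Stab^\ddagger(S)=\Geo(S)\cong\Stab(X)^G$, and this is a connected component of $\Stab(S)$.
\end{reptheorem}

The proof of the correspondence in \cite{Del25} rests on the inducing theorem of Macr\`i, Mehrotra, and Stellari \cite{MMS09} and on Elagin's duality for equivariant categories \cite{Ela15}. We need neither. Every $E\in\Db(Y)$ is a direct summand of $\pi_*\pi^*E$, which has an obvious Harder--Narasimhan (HN) filtration, and HN filtrations pass to summands.

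\subsection{The Le Potier function and the tilted heart}

Most of the work behind Theorem~\ref{thm:component} lies in the following classification. The twisted Le Potier function $\Phi_{X,H,B}$ records how large $\ch_2-B.\ch_1$ can be, relative to the rank, for an $H$-semistable sheaf of given slope (Definition~\ref{def:LP}).

\begin{reptheorem}{thm:surface}{\textit{cf.} \cite[Theorem 5.10]{Del25}}
For every surface $X$, the space $\Geo(X)$ is homeomorphic to
\[
\CC\times\left\{(H,B,\alpha,\beta)\in\Amp(X)\times\NS(X)\times\R^2:\alpha>\Phi_{X,H,B}(\beta)\right\}.
\]
\end{reptheorem}

The hard direction is existence. Each such $(H,B,\alpha,\beta)$ defines a heart $\cA$ and a central charge $Z$, and one must prove the HN property and the support property. The argument of \cite[Section 5.3.2]{Del25} starts from the stability conditions of \cite[Theorem 6.10]{MS17}, which are themselves built for rational parameters and then deformed. It assembles a new quadratic form, verifies it by induction over the walls on the way to the large volume limit, and finally applies an effective deformation theorem.

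We replace all of this by one inequality. For $E\in\cA$, let $\ell(E)$ be the supremum of $-\Re Z(A)$ over all subobjects $A\subset E$. We show that $\ell(E)$ is finite and that
\begin{equation}\label{eq:intro}
\|E\|\le C\bigl(|Z(E)|+\ell(E)\bigr)\qquad\text{for every }E\in\cA,
\end{equation}
where $\|\cdot\|$ is a norm on $\Knum(X)\otimes\R$. If $E$ is semistable, then $\ell(E)\le|Z(E)|$, and \eqref{eq:intro} is the support property. If $E$ is arbitrary, then \eqref{eq:intro} leaves finitely many classes for its destabilising subobjects, and this gives the HN property. To prove \eqref{eq:intro}, we divide the Bogomolov--Gieseker inequality by $1+|\mu_H-\beta|$ and sum by parts along the slope filtrations of the cohomology sheaves of $E$.

\subsection{Related works}

The bijection underlying Theorem~\ref{thm:correspondence} goes back to Polishchuk \cite[Proposition 2.2.3]{Pol07} and to \cite{MMS09}. It also appears in \cite[Lemma 4.11]{PPZ23} and is extended to non-abelian groups in \cite{DHL24}. Criteria for inducing along more general morphisms are in \cite[Section 3]{LLL26}. Splitting a truncation triangle by an idempotent is a standard device for $t$-structures, and we claim no novelty for it. Our comparison of skyscraper sheaves is Dell's.

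The tilting construction is due to Bridgeland \cite{Bri08} and Arcara--Bertram \cite{AB13}. Its support property is treated with quadratic forms in \cite{BMT14,BMS16,MS17}. Theorem~\ref{thm:surface} was proved in Picard rank one in \cite{FLZ22}. For a fixed polarisation, Liu and Mao \cite{LM26} extend the construction above the Le Potier function to singular schemes. Cheng \cite{Che26} gives a different route to full support, through mass--Hom bounds, once a pre-stability condition is given.

Estimating a stable complex through the slope factors of its cohomology sheaves has precedents in \cite[Section 4]{Tod08}, \cite[Section 4]{BM11}, and \cite[Section 3]{Tod13}. Deducing HN filtrations from a finiteness statement on subobjects is the method of HN polygons, as in \cite[Section 3]{Bay19}. The necessity half of Theorem~\ref{thm:surface} follows \cite[Sections 9 and 10]{Bri08} and \cite{Del25}, and we include its proof in full. What we have not found elsewhere is the weighted estimate of Lemma~\ref{lem:sheaf} and its use in Section~\ref{sec:existence}.

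\subsection{Notation}

Varieties and surfaces are smooth, projective, and connected over $\CC$.

\begin{center}
\begin{tabular}{rl}
$\Db(X)$ & bounded derived category of $\Coh(X)$\\
$\cH^i(E)$ & $i$th cohomology sheaf of $E\in\Db(X)$\\
$\Knum(X)$ & numerical Grothendieck group\\
$\NS(X)$, $\Amp(X)$ & real N\'eron--Severi space and its ample cone\\
$\Stab_\lambda(X)$ & stability conditions with support with respect to $\lambda$\\
$\Stab_\bullet(X)$ & union of the $\Stab_\lambda(X)$ over all numerical $\lambda$\\
$\Stab(X)$, $\Geo(X)$ & those with full support, and the geometric ones among them
\end{tabular}
\end{center}

\section{Invariant stability conditions}

We recall the foundational results that we use, and then induce stability conditions along a pair of functors.

\subsection{Review: stability conditions}

A \emph{slicing} $\cP$ of a triangulated category $\cD$ consists of full additive subcategories $\cP(\phi)$, $\phi\in\R$, with $\cP(\phi)[1]=\cP(\phi+1)$ and $\Hom(\cP(\phi),\cP(\psi))=0$ for $\phi>\psi$. In addition, every non-zero object $E$ must have an \emph{HN filtration}: a finite filtration by exact triangles with factors $0\ne A_i\in\cP(\phi_i)$, where $\phi_1>\dots>\phi_k$. For an interval $I$, the category $\cP(I)$ consists of the objects with all $\phi_i\in I$.

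A \emph{pre-stability condition} $\sigma=(\cP,Z)$ is a slicing together with a homomorphism $Z\colon\mathrm{K}(\cD)\to\CC$ sending the non-zero objects of $\cP(\phi)$ to $\R_{>0}e^{i\pi\phi}$. These objects are \emph{semistable} of phase $\phi$, and the simple ones are \emph{stable}. Put $\phi^+(E)=\phi_1$, $\phi^-(E)=\phi_k$, and $m(E)=\sum|Z(A_i)|$. The topology on pre-stability conditions comes from the generalised metric
\[
d(\sigma,\tau)=\sup_{E\ne0}\Bigl\{|\phi^+_\sigma(E)-\phi^+_\tau(E)|,\ |\phi^-_\sigma(E)-\phi^-_\tau(E)|,\ |\log m_\sigma(E)-\log m_\tau(E)|\Bigr\}.
\]
Exact autoequivalences act by isometries. So does $t\in\CC$, which multiplies $Z$ by $e^{i\pi t}$ and adds $\Re t$ to all phases.

\begin{definition}
Let $\lambda$ be a homomorphism from $\Knum(X)$ to a lattice of finite rank with a norm. We write $\Stab_\lambda(X)$ for the set of pre-stability conditions on $\Db(X)$ such that $Z$ factors through $\lambda$ and, for some constant $C$, all semistable objects satisfy $\|\lambda(E)\|\le C|Z(E)|$.
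\end{definition}

This \emph{support property} is equivalent to the version with quadratic forms used in \cite{Del25}; see \cite[Lemma A.4]{BMS16}. It bounds $|Z|$ from below on semistable objects, so each $\cP(\phi)$ has finite length. If $\lambda$ is injective, then $\Stab_\lambda(X)=\Stab(X)$. For numerical stability conditions, the requirement of a common phase in the definition of ``geometric'' is automatic by \cite[Proposition 2.9]{FLZ22}.

\begin{theorem}[{\cite[Section 5, Lemma 6.4, Theorem 1.2]{Bri07}; see also \cite{Bay19}}]\label{thm:bridgeland}\leavevmode
\begin{enumerate}
\item For a pre-stability condition, $\cP(\phi)$ is abelian and closed under extensions and direct summands. Its short exact sequences are the exact triangles with all terms in $\cP(\phi)$.
\item Via $\cA=\cP(0,1]$, pre-stability conditions correspond to pairs $(Z,\cA)$ as follows: $\cA$ is the heart of a bounded $t$-structure, $Z$ sends non-zero objects of $\cA$ to $\{\Im z>0\}\cup\R_{<0}$, and objects of $\cA$ have HN filtrations in $\cA$ for the phase $\phi=\frac1\pi\arg Z\in(0,1]$.
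\item Two pre-stability conditions with the same central charge and at distance less than $1$ are equal.
\item The central charge gives a local homeomorphism $\Stab_\lambda(X)\to\Hom(\im\lambda,\CC)$, which defines the complex structure.
\end{enumerate}
\end{theorem}

\subsection{Inducing by direct summands}

\begin{proposition}\label{prop:induce}
Let $\Psi\colon\cD'\to\cD$ and $\Theta\colon\cD\to\cD'$ be exact functors. Assume that $\cD'$ is idempotent complete and that the identity functor is a direct summand of $\Theta\Psi$. Let $\sigma=(\cP,Z)$ be a pre-stability condition on $\cD$ with $\Psi\Theta\,\cP(\phi)\subset\cP(\phi)$ for all $\phi$. Then
\[
\Psi^{-1}\sigma\coloneqq(\cQ,Z\circ\Psi),\qquad\cQ(\phi)\coloneqq\{E\in\cD':\Psi E\in\cP(\phi)\},
\]
is a pre-stability condition on $\cD'$, and the map $\sigma\mapsto\Psi^{-1}\sigma$ does not increase distances.
\end{proposition}

\begin{proof}
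The functor $\Psi$ is faithful because $\Theta\Psi$ is. This gives all the axioms except the existence of HN filtrations. Since $\Theta\cP(\phi)\subset\cQ(\phi)$, applying $\Theta$ to the HN filtration of $\Psi E$ and discarding zero factors gives one for $\Theta\Psi E$. So it suffices to prove the following: if $M=M_1\oplus M_2$ has an HN filtration with phases $\phi_1>\dots>\phi_k$, then $M_1$ has one with phases among these.

We induct on $k$, the case $k=0$ being $M=0$. Let $f\colon A\to M$ be the first step of the filtration. Then $A\in\cQ(\phi_1)$, and $\Cone(f)$ has an HN filtration with phases $\phi_2,\dots,\phi_k$. There are no non-zero maps from $A$ to $\Cone(f)$ or to $\Cone(f)[-1]$, so composition with $f$ is a bijection $\Hom(A,A)\to\Hom(A,M)$.

Let $e$ be the projector of $M$ onto $M_1$. There is a unique $a\colon A\to A$ with $fa=ef$, and $a^2=a$ because $fa^2=e^2f=fa$. Splitting $a$ gives $A=A_1\oplus A_2$ and $f=f_1\oplus f_2$, with $f_j\colon A_j\to M_j$ and $A_j\in\cQ(\phi_1)$. The induction hypothesis applies to $\Cone(f)\cong\Cone(f_1)\oplus\Cone(f_2)$. The triangle $A_1\to M_1\to\Cone(f_1)$ then gives the filtration of $M_1$.

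Finally, $\Psi$ takes HN filtrations to HN filtrations. So $\phi^\pm$ and $m$ have the same values on $E$ and $\Psi E$, which proves the claim about distances.
\end{proof}

\begin{corollary}\label{cor:induce}
Let finite groups $G$ and $G'$ of equal order act by exact autoequivalences on idempotent complete triangulated categories $\cD$ and $\cD'$. Suppose that exact functors $\Psi\colon\cD'\to\cD$ and $\Theta\colon\cD\to\cD'$ satisfy
\begin{equation}\label{eq:functors}
\Psi\Theta\cong\bigoplus_{g\in G}g,\qquad\Theta\Psi\cong\bigoplus_{h\in G'}h,\qquad\Theta g\cong\Theta,\qquad\Psi h\cong\Psi
\end{equation}
for all $g\in G$ and $h\in G'$. Then $\Psi^{-1}$ and $\Theta^{-1}$ are homeomorphisms between the $G$-invariant pre-stability conditions on $\cD$ and the $G'$-invariant ones on $\cD'$. Both composites keep the slicing and multiply the central charge by $|G|$.
\end{corollary}

\begin{proof}
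Let $\sigma=(\cP,Z)$ be $G$-invariant. Then $E\in\cP(\phi)$ if and only if $\Psi\Theta E\in\cP(\phi)$, and $Z\circ\Psi\Theta=|G|Z$. So $\Psi^{-1}\sigma$ is a pre-stability condition by Proposition~\ref{prop:induce}, and it is $G'$-invariant because $\Psi h\cong\Psi$. Moreover, $\Theta^{-1}\Psi^{-1}\sigma=(\cP,|G|Z)$. The hypotheses are symmetric in $\Psi$ and $\Theta$, and both maps are continuous.
\end{proof}

\section{Geometric stability conditions on free quotients}

Throughout this section, $G$ is a finite abelian group acting freely on a variety $X$, and $\pi\colon X\to Y$ is the quotient.

\subsection{The correspondence}

Flat base change along $X\times_YX\cong G\times X$ and the projection formula give
\[
\pi^*\pi_*\cong\bigoplus_{g\in G}g^*,\qquad\pi_*\pi^*\cong\bigoplus_{\chi\in\Gh}(-\otimes\cL_\chi).
\]
Also $\pi_*g^*\cong\pi_*$ and $\pi^*\cL_\chi\cong\cO_X$. Thus $\Psi=\pi^*$ and $\Theta=\pi_*$ satisfy \eqref{eq:functors}. Both derived categories are idempotent complete by \cite{BS01}. The two functors are adjoint, so they act on numerical Grothendieck groups. Since each $\cL_\chi$ is torsion, $\Gh$ acts trivially on $\Knum(Y)$, and $\pi_*\pi^*$ acts there as multiplication by $|G|$.

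\begin{theorem}[{\textit{cf.} \cite[Theorem 3.3]{Del25}}]\label{thm:correspondence}\leavevmode
\begin{enumerate}
\item The maps $(\pi^*)^{-1}$ and $(\pi_*)^{-1}$ are homeomorphisms between $\Stab_\bullet(X)^G$ and $\Stab_\bullet(Y)^{\Gh}$. Both composites keep the slicing and multiply the central charge by $|G|$. Support with respect to $\lambda$ is carried to support with respect to $\lambda\pi^*$ and $\lambda\pi_*$, respectively.
\item They are analytic. More precisely, for every $\lambda$ defined on $\Knum(Y)$, they restrict to isomorphisms of complex manifolds
\[
\Stab_{\lambda\pi_*}(X)^G\cong\Stab_\lambda(Y)^{\Gh}.
\]
The two sides are open and closed in $\Stab_{\lambda\pi_*}(X)$ and $\Stab_\lambda(Y)$, and $\Stab_\bullet(Y)^{\Gh}$ is open and closed in $\Stab_\bullet(Y)$.
\item A stability condition $\sigma\in\Stab_\bullet(X)^G$ is geometric if and only if $(\pi^*)^{-1}\sigma$ is. In that case skyscraper sheaves have the same phase on both sides.
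\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Step 1.} If $E$ is $(\pi^*)^{-1}\sigma$-semistable, then $\pi^*E$ is $\sigma$-semistable, so $\|\lambda\pi^*(E)\|\le C|Z(\pi^*E)|$. The same holds for $\pi_*$. Now (1) follows from Corollary~\ref{cor:induce}.

\textit{Step 2.} Suppose a group of autoequivalences acts on a space of pre-stability conditions and fixes all their central charges. Its fixed locus is closed. It is also open: if $\tau$ is within distance less than $\frac12$ of a fixed point, then $d(\tau,g\tau)<1$, so $g\tau=\tau$ by Theorem~\ref{thm:bridgeland}(3). This applies to the three spaces in (2). Since $\lambda\pi_*\pi^*=|G|\lambda$, the maps in (1) restrict to the stated manifolds. They are linear on central charges and hence holomorphic.

\textit{Step 3.} Let $\cP$ and $\cQ$ be the slicings of $\sigma$ and $(\pi^*)^{-1}\sigma$. By (1), an object $E$ lies in $\cP(\phi)$ if and only if $\pi_*E\in\cQ(\phi)$. Moreover, $\pi_*$ and $\pi^*$ restrict to faithful exact functors between $\cP(\phi)$ and $\cQ(\phi)$. Therefore, if $\cO_{\pi(x)}=\pi_*\cO_x$ is simple in $\cQ(\phi)$, then $\cO_x$ is simple in $\cP(\phi)$.

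Conversely, suppose that every $\cO_x$ is simple in $\cP(\phi)$, and let $y\in Y$. Then $\cO_y\in\cQ(\phi)$. Let $0\ne A\subset\cO_y$ be a subobject there. The subobject $\pi^*A$ of $\pi^*\cO_y=\bigoplus_{\pi(x)=y}\cO_x$ is the sum of some of these pairwise non-isomorphic simple objects. Its support is a non-empty union of fibres of $\pi$, so all of them occur. Hence $\pi^*(\cO_y/A)=0$, and $A=\cO_y$.
\end{proof}

\begin{remark}\label{rem:lattices}
The lattices are transported here exactly as in \cite[Remark 2.28 and Theorem 3.3]{Del25}. Since $\pi^*$ is injective on $\Knum(Y)$, full support descends:
\begin{equation}\label{eq:descends}
(\pi^*)^{-1}\bigl(\Stab(X)^G\bigr)\subset\Stab(Y)^{\Gh}.
\end{equation}
In the other direction, $\pi_*$ need not be injective on $\Knum(X)$. Neither the argument of \cite{Del25} nor ours shows that full support always lifts to $X$; see Question~\ref{q:lift}. Theorem~\ref{thm:component} is a statement about full support on both sides, and we prove the lifting there.
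\end{remark}

\subsection{Covers with finite Albanese morphism}

We use the same input as \cite{Del25}: if $X$ has finite Albanese morphism, then every element of $\Stab_\bullet(X)$ is geometric \cite[Theorem 1.1]{FLZ22}.

\begin{theorem}[{\textit{cf.} \cite[Theorem 3.9]{Del25}}]\label{thm:albanese}
Suppose $X$ has finite Albanese morphism. Then $\Stab_\bullet(Y)^{\Gh}\cong\Stab_\bullet(X)^G$ is a union of connected components of $\Stab_\bullet(Y)$, and $\Stab^\ddagger(Y)=\Stab(Y)^{\Gh}$ is a union of connected components of $\Stab(Y)$. All their points are geometric.
\end{theorem}

\begin{proof}
Combine the quoted result with the three parts of Theorem~\ref{thm:correspondence}.
\end{proof}

\section{The Le Potier function}

From now on $X$ is a surface, so the Chern character identifies $\Knum(X)\otimes\R$ with $\R\oplus\NS(X)\oplus\R$. In this section we turn the condition $\alpha>\Phi_{X,H,B}(\beta)$ into an estimate that can be summed along filtrations.

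\subsection{Review: slope stability}

Fix $(H,B)\in\Amp(X)\times\NS(X)$. For a sheaf $F$ of positive rank, put
\[
\mu(F)=\frac{H.\ch_1(F)}{H^2\ch_0(F)},\qquad\nu(F)=\frac{\ch_2(F)-B.\ch_1(F)}{H^2\ch_0(F)}.
\]
A non-zero torsion-free sheaf is \emph{$H$-semistable} if no non-zero subsheaf has larger slope $\mu$. Non-zero torsion sheaves count as $H$-semistable of slope $+\infty$. We use two classical facts, which hold for real ample classes by \cite[Section 2 and Theorem 5.1]{GKP16}.
\begin{itemize}
\item Every sheaf has a unique finite filtration with $H$-semistable factors of strictly decreasing slope. We call these its \emph{slope factors}.
\item Torsion-free $H$-semistable sheaves satisfy the Bogomolov--Gieseker inequality $2\ch_0\ch_2\le\ch_1^2$.
\end{itemize}

\begin{definition}[{\textit{cf.} \cite[Definition 5.8 and Lemma 4.7]{Del25}}]\label{def:LP}
The \emph{twisted Le Potier function} is
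\[
\Phi_{X,H,B}(\beta)=\lim_{\varepsilon\to0^+}\ \sup\bigl\{\nu(F):F\text{ is $H$-semistable and }|\mu(F)-\beta|\le\varepsilon\bigr\}.
\]
\end{definition}

By the Hodge index theorem, $\|D\|_H^2\coloneqq2(H.D)^2/H^2-D^2$ defines a Euclidean norm on $\NS(X)$, and $|D.D'|\le\|D\|_H\|D'\|_H$. Let $F$ be torsion-free and $H$-semistable, and put $D=\ch_1(F)/\ch_0(F)$. The Bogomolov--Gieseker inequality and the bound $|B.D|\le\|B\|_H^2+\frac14\|D\|_H^2$ give
\begin{equation}\label{eq:BG}
\nu(F)\le\frac{\frac12D^2-B.D}{H^2}\le\mu(F)^2+\frac{\|B\|_H^2}{H^2}-\frac{\|D\|_H^2}{4H^2}.
\end{equation}

\subsection{A weighted estimate for semistable sheaves}

For $\alpha,\beta\in\R$, define
\[
Z=Z_{H,B,\alpha,\beta}\coloneqq(\alpha-i\beta)H^2\ch_0+(B+iH).\ch_1-\ch_2.
\]
On sheaves of positive rank this reads
\begin{equation}\label{eq:Z}
Z=H^2\ch_0\cdot\bigl((\alpha-\nu)+i(\mu-\beta)\bigr).
\end{equation}
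We introduce a seminorm $n$ on $\Knum(X)\otimes\R$ and a weight $w$ on $H$-semistable sheaves:
\[
n(E)=|\ch_0(E)|+\|\ch_1(E)\|_H,\qquad w(F)=\frac1{1+|\mu(F)-\beta|}\in[0,1].
\]
In particular, $w=0$ on torsion sheaves.

\begin{lemma}\label{lem:sheaf}
Suppose $\alpha>\Phi_{X,H,B}(\beta)$. There are constants $C_1,C_2>0$ such that every $H$-semistable sheaf $F$ satisfies
\[
n(F)\le C_1\,w(F)\Re Z(F)+C_2\,|\Im Z(F)|.
\]
\end{lemma}

\begin{proof}
First let $F$ be torsion-free. Put $D=\ch_1(F)/\ch_0(F)$, $s=|\mu(F)-\beta|$, and $u=(\alpha-\nu(F))/(1+s)$. We have
\[
|\mu(F)|\le(1+|\beta|)(1+s),\qquad\frac{\|D\|_H^2}{4H^2}\ge(1+s)\|D\|_H-H^2(1+s)^2.
\]
Substituting into \eqref{eq:BG} and dividing by $1+s$ gives a constant $c>0$, independent of $F$, with
\[
1+\|D\|_H\le u+c(1+s).
\]
It remains to absorb the constant term $c$. Since $\alpha>\Phi_{X,H,B}(\beta)$, there is an $\varepsilon>0$, independent of $F$, such that $s\le\varepsilon$ implies $u\ge\varepsilon$. Put $c'=c+c/\varepsilon$. If $s>\varepsilon$, then $1+\|D\|_H\le u+c's$. If $s\le\varepsilon$, then $u>0$ and $1+\|D\|_H\le(1+c/\varepsilon)u+cs$. In both cases,
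\[
1+\|D\|_H\le(1+c/\varepsilon)(u+c's).
\]
Multiplying by $\ch_0(F)$ and using \eqref{eq:Z} gives the claim.

Now let $F$ be torsion, so that $\ch_1(F)$ is effective or zero. Choose a basis $(e_j)$ of $\NS(X)$ so small that all $H\pm e_j$ are ample. Then $|e_j.\ch_1(F)|\le H.\ch_1(F)=\Im Z(F)$ for all $j$. Since $D\mapsto\max_j|e_j.D|$ is a norm, the claim holds after enlarging $C_2$.
\end{proof}

\section{Geometric stability conditions on surfaces}

\subsection{Tilting and the classification}

Let $\cT_{H,\beta}$ consist of the sheaves whose slope factors all have $\mu>\beta$, and let $\cF_{H,\beta}$ consist of those whose slope factors all have $\mu\le\beta$. This is a torsion pair in $\Coh(X)$. By \cite[Proposition I.2.1]{HRS96}, its tilt
\[
\Coh^{H,\beta}(X)=\bigl\{E:\cH^{-1}(E)\in\cF_{H,\beta},\ \cH^0(E)\in\cT_{H,\beta},\ \cH^i(E)=0\text{ otherwise}\bigr\}
\]
is the heart of a bounded $t$-structure on $\Db(X)$. We write
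\begin{align*}
\sigma_{H,B,\alpha,\beta}&=\bigl(Z_{H,B,\alpha,\beta},\Coh^{H,\beta}(X)\bigr),\\
\cU&=\bigl\{(H,B,\alpha,\beta)\in\Amp(X)\times\NS(X)\times\R^2:\alpha>\Phi_{X,H,B}(\beta)\bigr\}.
\end{align*}

\begin{theorem}[{\textit{cf.} \cite[Theorem 5.10]{Del25}}]\label{thm:surface}
The map $(t,H,B,\alpha,\beta)\mapsto t\cdot\sigma_{H,B,\alpha,\beta}$ is a homeomorphism $\CC\times\cU\to\Geo(X)$.
\end{theorem}

Let $\GeoN(X)\subset\Geo(X)$ be the subset where skyscraper sheaves have phase $1$ and central charge $-1$. The phase and mass of $\cO_x$ are continuous on $\Geo(X)$, so the action of $\CC$ gives a homeomorphism $\CC\times\GeoN(X)\cong\Geo(X)$. In Step 1 we embed $\GeoN(X)$ in $\cU$, and in Step 2 we show that the embedding is onto.

\subsection{STEP 1: From stability conditions to parameters}

\begin{lemma}[{\textit{cf.} \cite[Proposition 9.4]{Bri08}}]\label{lem:open}
The set $\GeoN(X)$ is open in $\{(\cP,Z)\in\Stab(X):Z(\cO_x)=-1\}$.
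\end{lemma}

\begin{proof}
Let $\sigma=(\cP,Z)\in\GeoN(X)$. By the support property, the $\sigma$-semistable objects with $|Z|\le2$ have finitely many classes. So for some $0<\eta<\frac13$, none of them has phase in $(1-\eta,1+\eta)\setminus\{1\}$.

Suppose that $d(\sigma,\sigma')<\eta/2$ and that some $\cO_x$ is not $\sigma'$-stable. Its HN or Jordan--H\"older filtration for $\sigma'$ gives a triangle $A\to\cO_x\to A'$ with $A$ and $A'$ non-zero objects of $\cP(1-\eta,1+\eta)$. Each $\sigma$-HN factor $M$ of $A$ or $A'$ has $-\Re Z(M)\ge\frac12|Z(M)|$, and the numbers $-\Re Z(M)$ sum to $1$. Hence $|Z(M)|\le2$, so $M$ has phase $1$. Then $A,A'\in\cP(1)$, contradicting the $\sigma$-stability of $\cO_x$.

So every $\cO_x$ is $\sigma'$-stable, with phase within $\eta/2$ of $1$. If its central charge is $-1$, this phase equals $1$.
\end{proof}

\begin{lemma}[{\textit{cf.} \cite[Lemma 10.1]{Bri08}}]\label{lem:cohomology}
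Let $(\cP,Z)\in\GeoN(X)$ and $E\in\cP(0,1]$. Then $\cH^i(E)=0$ for $i\ne-1,0$, and $\cH^{-1}(E)$ is torsion-free. If $E\in\cP(1)$, then $\cH^0(E)$ has finite support.
\end{lemma}

\begin{proof}
These properties pass to extensions, so we may assume that $E$ is stable and not a skyscraper sheaf. By stability, $\Hom(E,\cO_x[i])$ vanishes for $i<0$, and also for $i=0$ if $E\in\cP(1)$. It is Serre dual to $\Hom(\cO_x,E[2-i])$, which vanishes for $i\ge2$. Its dimension is the rank of the term of degree $-i$ in the minimal free resolution of the stalk $E_x$. So this resolution lives in degrees $-1$ and $0$, and only in degree $-1$ if $E\in\cP(1)$.
\end{proof}

\begin{proposition}[{\textit{cf.} \cite[Propositions 5.13 and 5.15]{Del25}}]\label{prop:necessary}
Every $\sigma\in\GeoN(X)$ equals $\sigma_{H,B,\alpha,\beta}$ for a unique $(H,B,\alpha,\beta)\in\cU$. The resulting map $\GeoN(X)\to\cU$ is an open embedding.
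\end{proposition}

\begin{proof}
Write $\sigma=(\cP,Z)$ and $\cA=\cP(0,1]$. Since $Z(\cO_x)=-1$, there are unique $a,b\in\R$ and $H,B\in\NS(X)$ with
\[
Z=(a-ib)\ch_0+(B+iH).\ch_1-\ch_2.
\]
By Theorem~\ref{thm:bridgeland}(4) and Lemma~\ref{lem:open}, the map $\sigma\mapsto(H,B,a,b)$ is a local homeomorphism to $\NS(X)^2\times\R^2$. In particular, its image is open.

By Lemma~\ref{lem:cohomology}, a sheaf $E$ has no non-zero maps from $\cP(1,\infty)$ or to $\cP(-\infty,-1]$. So there is a triangle $T\to E\to F$ with $T\in\cA$ and $F\in\cA[-1]$. Its cohomology sequence shows that $T$ and $F$ are sheaves. Hence $\cT=\Coh(X)\cap\cA$ and $\cF=\Coh(X)\cap\cA[-1]$ form a torsion pair. Sheaves in $\cF$ are torsion-free, so $\cT$ contains all torsion sheaves. Thus $H.\Gamma=\Im Z(\cO_\Gamma)\ge0$ for every curve $\Gamma\subset X$. As this holds throughout an open set of parameters, $H$ is interior to the nef cone, and so is ample. With $\alpha=a/H^2$ and $\beta=b/H^2$, we get $Z=Z_{H,B,\alpha,\beta}$.

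The class $\cF$ is closed under subsheaves and $\Im Z\le0$ on it, so $\cF\subset\cF_{H,\beta}$. The class $\cT$ is closed under quotients. A sheaf of positive rank in $\cT$ is not in $\cP(1)$ by Lemma~\ref{lem:cohomology}, so it has $\Im Z>0$. Hence $\cT\subset\cT_{H,\beta}$. Each half of a torsion pair is the orthogonal of the other, so both inclusions are equalities. Then $\Coh^{H,\beta}(X)\subset\cA$, and nested hearts of bounded $t$-structures are equal. So $\sigma=\sigma_{H,B,\alpha,\beta}$, and our local homeomorphism is injective.

Finally, by openness there is an $\varepsilon>0$ such that $\sigma_{H,B,\alpha-\varepsilon,\beta'}\in\GeoN(X)$ whenever $|\beta'-\beta|\le\varepsilon$. Let $F$ be $H$-semistable with such a slope $\beta'$. Then $F[1]$ lies in $\Coh^{H,\beta'}(X)$ and has real central charge, which must be negative. By \eqref{eq:Z}, this says $\nu(F)<\alpha-\varepsilon$. Hence $\Phi_{X,H,B}(\beta)\le\alpha-\varepsilon$.
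\end{proof}

\subsection{STEP 2: From parameters to stability conditions}\label{sec:existence}

Fix $(H,B,\alpha,\beta)\in\cU$. Write $Z=Z_{H,B,\alpha,\beta}$ and $\cA=\Coh^{H,\beta}(X)$, and take $C_1,C_2$ from Lemma~\ref{lem:sheaf}. The formula $\|E\|=n(E)+|Z(E)|$ defines a norm on $\Knum(X)\otimes\R$. For $E\in\cA$, put
\[
\ell(E)=\sup\{-\Re Z(A):A\subset E\text{ in }\cA\}\in[0,\infty].
\]

\begin{lemma}\label{lem:key}
There is a constant $C$ such that every non-zero $E\in\cA$ satisfies $Z(E)\in\{\Im z>0\}\cup\R_{<0}$ and
\[
\|E\|\le C\bigl(|Z(E)|+\ell(E)\bigr).
\]
\end{lemma}

\begin{proof}
Refine the exact sequence $0\to\cH^{-1}(E)[1]\to E\to\cH^0(E)\to0$ by the slope filtrations of the two sheaves. This gives a filtration $0=E_0\subset\dots\subset E_k=E$ in $\cA$ whose factors $M_i=E_i/E_{i-1}$ are, in order,
\[
F_1[1],\dots,F_p[1],\ T_1,\dots,T_q.
\]
Here the $F_j$ and $T_j$ are $H$-semistable, with
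\[
\beta\ge\mu(F_1)>\dots>\mu(F_p),\qquad\mu(T_1)>\dots>\mu(T_q)>\beta.
\]
Every factor has $\Im Z\ge0$. If equality holds, the factor is either a sheaf of finite length, or $F_1[1]$ with $\mu(F_1)=\beta$ and hence $\nu(F_1)\le\Phi_{X,H,B}(\beta)<\alpha$. In both cases its central charge is negative. This proves the first claim.

Let $t_1,\dots,t_k$ be the numbers $-w(F_1),\dots,-w(F_p),w(T_1),\dots,w(T_q)$. The slopes of the $F_j$ move away from $\beta$, and those of the $T_j$ move towards it. Therefore
\[
-1\le t_1\le\dots\le t_k\le1.
\]
For both kinds of factor, Lemma~\ref{lem:sheaf} reads $n(M_i)\le C_1t_i\Re Z(M_i)+C_2\Im Z(M_i)$. Summation by parts gives
\[
\sum_{i=1}^kt_i\Re Z(M_i)=t_k\Re Z(E)+\sum_{i=1}^{k-1}(t_{i+1}-t_i)\bigl(-\Re Z(E_i)\bigr)\le|Z(E)|+2\ell(E).
\]
Hence $n(E)\le\sum_i n(M_i)\le(C_1+C_2)|Z(E)|+2C_1\ell(E)$.
\end{proof}

We will use the following consequences of the long exact cohomology sequence. A quotient in $\cA$ of an object of $\cF_{H,\beta}[1]$ lies in $\cF_{H,\beta}[1]$. A subobject $T$ in $\cA$ of a sheaf $T'\in\cT_{H,\beta}$ is again a sheaf in $\cT_{H,\beta}$. The kernel of the map of sheaves $T\to T'$ is $\cH^{-1}$ of the quotient in $\cA$, so it is torsion-free. Thus the torsion subsheaf of $T$ injects into $T'$.

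\begin{lemma}\label{lem:finite}
For every $E\in\cA$, the number $\ell(E)$ is finite.
\end{lemma}

\begin{proof}
Put $y=\Im Z(E)$ and $E'=\cH^{-1}(E)[1]$, and let $A\subset E$. Working in $\cA$, let $T$ be the image of $A$ in $\cH^0(E)$, and write $E'/(A\cap E')=F[1]$. Then $T$ and $F$ are sheaves, and
\[
Z(A)=Z(E')+Z(F)+Z(T).
\]
So we must bound $\sum\Re Z(M)$ from below, independently of $A$, where $M$ runs through the slope factors of $F$ and $T$. We know that
\[
\sum|\Im Z(M)|=\Im Z(F[1])+\Im Z(T)\le y.
\]
If $M$ has positive rank, then $|\mu(M)-\beta|\le y/H^2$ by \eqref{eq:Z}. Since $n(M)\ge0$, Lemma~\ref{lem:sheaf} gives
\[
\Re Z(M)\ge-\frac{C_2}{C_1}\Bigl(1+\frac y{H^2}\Bigr)|\Im Z(M)|.
\]
So these factors together contribute at least $-\frac{C_2}{C_1}(1+y/H^2)y$.

The only other possible factor is the torsion subsheaf $T_0$ of $T$. It injects into $\cH^0(E)$ and has no second cohomology, so $\chi(T_0)\le h^0(\cH^0(E))$. Also $\|\ch_1(T_0)\|_H\le C_2y$ by Lemma~\ref{lem:sheaf}. By Riemann--Roch,
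\[
\Re Z(T_0)=\bigl(B-\tfrac12K_X\bigr).\ch_1(T_0)-\chi(T_0)\ge-C_2\,y\,\bigl\|B-\tfrac12K_X\bigr\|_H-h^0(\cH^0(E)).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:existence}
The pair $\sigma_{H,B,\alpha,\beta}=(Z,\cA)$ lies in $\GeoN(X)$.
\end{proposition}

\begin{proof}
For $0\ne A\subset E$ in $\cA$, we have
\begin{equation}\label{eq:phases}
\begin{aligned}
\phi(A)\le\phi(E)&\implies\Re Z(A)\ge-|Z(E)|,\\
\phi(A)\ge\phi(E)&\implies\Re Z(A)\le|Z(E)|.
\end{aligned}
\end{equation}
Indeed, if $\Im Z(E)=0$, then $Z(A)$ is real and $Z(E)\le Z(A)<0$. Otherwise $Z(A)=\theta Z(E)+r$, where $\theta\in[0,1]$ and $r\in\R$ has the sign of $\phi(E)-\phi(A)$.

\textit{Support property.} If $E\in\cA$ is semistable, then $\ell(E)\le|Z(E)|$ by \eqref{eq:phases}. So Lemma~\ref{lem:key} gives $\|E\|\le2C|Z(E)|$.

\textit{HN property.} Fix $0\ne E\in\cA$. A non-zero subobject $A$ with $\phi(A)\ge\phi(E)$ satisfies
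\[
0\le\Im Z(A)\le\Im Z(E),\qquad-\ell(E)\le\Re Z(A)\le|Z(E)|,\qquad\ell(A)\le\ell(E).
\]
By Lemmas~\ref{lem:key} and~\ref{lem:finite}, $\|A\|$ is bounded. So these subobjects have finitely many classes in $\Knum(X)$.

We can therefore choose $0\ne E_1\subset E$ of maximal phase and, subject to this, with $|Z(E_1)|$ maximal. Then $E_1$ is semistable. Every non-zero subobject of $E/E_1$ has smaller phase than $E_1$, as otherwise its preimage in $E$ would contradict our choice. Repeating the construction with $E/E_1$ gives a chain $E_1\subsetneq E_2\subsetneq\cdots$ in $E$ with semistable factors of strictly decreasing phase. While $E_i\ne E$, we have $\phi(E_i)\ge\phi(E_i/E_{i-1})>\phi(E/E_i)$, and so $\phi(E_i)\ge\phi(E)$. The $E_i$ have distinct classes because $Z(E_j/E_i)\ne0$ for $j>i$. Hence the chain reaches $E$ after finitely many steps.

\textit{Skyscraper sheaves.} We have $\cO_x\in\cA$ and $Z(\cO_x)=-1$. A non-zero subobject $T\subset\cO_x$ is a sheaf in $\cT_{H,\beta}$ with $\Im Z(T)=0$, so it is torsion. It therefore injects into $\cO_x$ as a sheaf, and $T=\cO_x$. Thus $\cO_x$ is stable of phase $1$.
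\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
The open embedding $\GeoN(X)\to\cU$ of Proposition~\ref{prop:necessary} is surjective by Proposition~\ref{prop:existence}.
\end{proof}

\subsection{Applications of Theorem~\ref{thm:surface}}

\begin{corollary}[{\textit{cf.} \cite[Theorem 5.36]{Del25}}]\label{cor:connected}
For every surface $X$, the space $\Geo(X)$ is non-empty and connected.
\end{corollary}

\begin{proof}
By \eqref{eq:BG}, $\cU$ contains the region $\alpha>\beta^2+\|B\|_H^2/H^2$. This is the region above the graph of a continuous function on a convex set, so it is connected. Every point of $\cU$ is joined to it inside $\cU$ by increasing $\alpha$.
\end{proof}

\begin{theorem}[{\textit{cf.} \cite[Theorem 3.10]{Del25}}]\label{thm:component}
Let a finite abelian group $G$ act freely on a surface $X$ with finite Albanese morphism, and let $\pi\colon X\to S$ be the quotient. Then $\Stab^\ddagger(S)=\Geo(S)\cong\Stab(X)^G$, and this is a connected component of $\Stab(S)$.
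\end{theorem}

\begin{proof}
By \eqref{eq:descends} and Theorem~\ref{thm:albanese},
\[
(\pi^*)^{-1}\bigl(\Stab(X)^G\bigr)\subset\Stab^\ddagger(S)\subset\Geo(S).
\]
We claim that both inclusions are equalities. The left-hand set is preserved by $\CC$, so it suffices to show that it contains each $\sigma_{H,B,\alpha,\beta}\in\GeoN(S)$.

We compare Le Potier functions as in \cite[Lemma 4.10]{Del25}, computing $\mu$ and $\nu$ on $X$ with the $G$-invariant classes $\pi^*H$ and $\pi^*B$. If $F$ is a torsion-free $\pi^*H$-semistable sheaf, then so is $\pi^*\pi_*F\cong\bigoplus_g g^*F$, with the same $\mu$ and $\nu$. The functor $\pi^*$ is exact and preserves $\mu$ and $\nu$. Hence $\pi_*F$ is $H$-semistable, again with the same $\mu$ and $\nu$. It follows that
\[
\Phi_{X,\pi^*H,\pi^*B}(\beta)\le\Phi_{S,H,B}(\beta)<\alpha.
\]
By Proposition~\ref{prop:existence}, $\sigma=\sigma_{\pi^*H,\pi^*B,\alpha,\beta}$ lies in $\GeoN(X)$. Its heart and central charge are $G$-invariant, so $\sigma\in\Stab(X)^G$. By Theorem~\ref{thm:correspondence}, $(\pi^*)^{-1}\sigma$ is geometric with skyscraper sheaves of phase $1$, and its central charge is $|G|\,Z_{H,B,\alpha,\beta}$. By Proposition~\ref{prop:necessary}, it is a rescaling of $\sigma_{H,B,\alpha,\beta}$. This proves the claim.

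The isomorphism with $\Stab(X)^G$ is now given by Theorem~\ref{thm:correspondence}. The set $\Stab^\ddagger(S)=\Geo(S)$ is open and closed in $\Stab(S)$ by the same theorem, and it is non-empty and connected by Corollary~\ref{cor:connected}.
\end{proof}

\section{Further questions}

We close with the point left open in Remark~\ref{rem:lattices}.

\begin{question}\label{q:lift}
Let $\pi\colon X\to Y$ be a free abelian quotient of any dimension, and let $\tau\in\Stab(Y)^{\Gh}$. Does the numerical stability condition $(\pi_*)^{-1}\tau$ always have full support?
\end{question}

The answer is positive if $\tau$ has a mass--Hom bound, meaning that $\dim\Hom(A,E)\le C_A\,m_\tau(E)$ for all $A$ and $E$. Indeed, $\pi_*$ is faithful and preserves masses, so $(\pi_*)^{-1}\tau$ inherits such a bound, and this implies full support by \cite[Theorem A]{Che26}. Whether every stability condition with full support has a mass--Hom bound is open; see \cite{MH26}.

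\end{document}
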